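\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\C}{\mathcal C}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\dbl}{d_{\mathrm{BL}}}
\newcommand{\ind}[1]{\mathbf 1\{#1\}}

\title{A Short Proof of Bootstrap Consistency\\ for Stabilizing Statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Roycraft, Krebs and Polonik proved that the smoothed bootstrap is consistent for vectors of stabilizing statistics, with persistent Betti numbers as the main application. This note gives a self-contained proof of little more than a page. The radius of localization is held fixed, and the only geometric input is a union bound over balls. The $L_p$ estimates of the original proof are not needed, and neither are the hypotheses behind them: the sampling density may be arbitrary, and no rate of stabilization is required. The converse half of the original theorem, if read for a single prescribed sequence of resample sizes, is false for sparse sequences. A separate appendix determines exactly when it holds.
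\end{abstract}

\section{Introduction}

Topological data analysis describes a point cloud through statistics such as persistent Betti numbers and the Euler characteristic; see \cite{Was} for a survey. Central limit theorems are known for several of these \cite{HST,KP,YSA}, but the limiting variances rarely have a usable form, so confidence intervals are built by resampling. Drawing from the empirical distribution is problematic. For the zeroth Betti curve, Su \cite{Su} showed that at full resample size it remains inconsistent under two natural rescalings.

The general positive result is due to Roycraft, Krebs and Polonik \cite[Theorem~2.7]{RKP}, who resample from a density estimate. Their theorem covers \emph{stabilizing} statistics, for which the effect of inserting a point is essentially decided by the points nearby. Theirs is the only proof of it that we know. Throughout, numbering and comparisons refer to the arXiv version of \cite{RKP}.

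That proof couples samples from two laws at total variation distance $\epsilon$ and uses a variance bound to reduce the problem to one inserted point. It must then show that a ball of radius $l_\epsilon$ around this point is unlikely to contain a mismatch between the samples. To do so, it conditions on the center, introduces the conditional densities of the mismatched points, and controls them by H\"older's inequality and interpolation between $L_p$ norms. The resulting power of $\epsilon$ is balanced against the growth of $l_\epsilon$.

We keep the coupling and the variance bound, and make three changes. First, we condition on the mismatched pair and integrate over the center. The positions of the mismatches then play no role, and the conditional densities and $L_p$ estimates disappear. Second, we fix the radius before letting $\epsilon\to0$, so that there is nothing to balance. Third, one triangle inequality gives both implications of the theorem, in place of separate upper and lower Chebyshev estimates for each. The shorter argument also proves a more general statement.

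Section~\ref{sec:stab} gives the background, definitions and results, and Section~\ref{sec:disc} discusses their scope. The entire proof is in Appendix~\ref{app:proofs}, and uses no result of \cite{RKP}. Appendix~\ref{app:sparse} treats the converse for sparse sequences of resample sizes; nothing else depends on it.

\section{Stabilizing Statistics}\label{sec:stab}

\subsection{Limit Theorems for Stabilizing Statistics}

Penrose and Yukich \cite{PY} derived general central limit theorems from two properties of the add-one cost, stabilization and a moment bound. Add-one costs control variances through the Efron--Stein inequality \cite{ES,Ste}, which was applied to Betti numbers in \cite{YSA}. Trinh \cite{Tri} applied its Poisson counterpart to the difference between a functional and an approximation, letting the radius of localization grow only at the last step. We take limits in the same order.

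The plan of bounding the variance of the difference between two maximally coupled samples is taken from \cite[Proposition~2.6]{RKP}, which credits \cite{KP} for the technique. Quantitative bounds of this type for the Euler characteristic appear in \cite{KRP}. Discarding the event that the density is large at the inserted point is a standard device, used for another purpose in the proof of \cite[Lemma~2.5]{RKP}. Finally, deducing bootstrap consistency from a Wasserstein bound that is uniform in the sample size goes back to Bickel and Freedman \cite{BF}.

\subsection{Stabilization}

Let $\psi$ be a measurable $\R^k$-valued function on the finite multisets of $\R^d$, and put $\psi_m(S)=\psi(m^{1/d}S)$ for $m\ge1$. Let $Y=(Y_0,Y_1,\dots)$ be an iid sequence with law $G$ on $\R^d$, and write $Y_{i:j}$ for the multiset $\{Y_i,\dots,Y_j\}$.

\begin{definition}[Add-One Costs]
For $B$ the closed ball with center $Y_0$ and radius $Lm^{-1/d}$, the \emph{add-one cost} and its \emph{localization} are
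\[
\Delta_m(Y)=\psi_m(Y_{0:m})-\psi_m(Y_{1:m}),\qquad
\Delta^L_m(Y)=\psi_m(Y_{0:m}\cap B)-\psi_m(Y_{1:m}\cap B).
\]
\end{definition}

\begin{definition}[Sampling Law]
We denote by $\mu_m(G)$ the law of
\[
m^{-1/2}\bigl(\psi_m(Y_{1:m})-\E\,\psi_m(Y_{1:m})\bigr).
\]
If the mean does not exist, set $\mu_m(G)=\delta_0$; this convention does not affect the results.
\end{definition}

Fix a class $\C$ of laws on $\R^d$ and a member $F\in\C$. Let $\C_\epsilon=\{G\in\C:\dtv(F,G)\le\epsilon\}$, where $\dtv(F,G)=\sup_A|F(A)-G(A)|$. For real-valued $\psi$, the conditions of \cite{RKP} read as follows.
\begin{itemize}
\item[(E1)] For some $a>2$, $\ \sup_{G\in\C}\sup_m\E|\Delta_m(Y)|^a<\infty$.
\item[(S1)] For a given $b>0$, there are radii $l_\epsilon$ such that, as $\epsilon\to0$,
\[
l_\epsilon\epsilon^b\to0\qquad\text{and}\qquad
\sup_{G\in\C_\epsilon}\sup_m\PP\bigl[\Delta_m(Y)\ne\Delta_m^{l_\epsilon}(Y)\bigr]\to0 .
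\]
\end{itemize}
We use only the following weaker forms.
\begin{itemize}
\item[(E0)] The variables $\Delta_m(Y)^2$, for $G\in\C$ and $m\ge1$, are uniformly integrable.
\item[(S0)] For each $\eta>0$ there are $L<\infty$ and $\epsilon>0$ such that
\[
\sup_{G\in\C_\epsilon}\sup_m\PP\bigl[|\Delta_m(Y)-\Delta_m^{L}(Y)|>\eta\bigr]\le\eta .
\]
\end{itemize}
Condition (E1) implies (E0) because $a>2$. To obtain (S0) from (S1), choose one $\epsilon$ for which the supremum in (S1) is at most $\eta$, and take $L=l_\epsilon$. A vector-valued $\psi$ is said to satisfy a condition if each component does. The radii and exponents may differ between components.

\subsection{Technical Results}\label{sec:tech}

For a random vector $U$, write $\|U\|=(\E|U|^2)^{1/2}$. The Wasserstein distance $W_2(\mu,\nu)$ is the infimum of $\|U-V\|$ over all pairs with $U\sim\mu$ and $V\sim\nu$. In the next two lemmas, $(X_i,Y_i)_{i\ge0}$ are any iid pairs with $X_i\sim F$ and $Y_i\sim G$. The first reduces the comparison of sampling laws to that of add-one costs.

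\begin{lemma}\label{lem:var}
If $\Delta_m(X)$ and $\Delta_m(Y)$ are square integrable, then so are $\psi_m(X_{1:m})$ and $\psi_m(Y_{1:m})$, and
\[
W_2\bigl(\mu_m(F),\mu_m(G)\bigr)\le3\,\|\Delta_m(X)-\Delta_m(Y)\| .
\]
\end{lemma}

The second replaces the $L_p$ estimates of \cite{RKP}. It assumes nothing about $G$ or about the form of the coupling.

\begin{lemma}\label{lem:local}
Let $F$ have a density $f$, and let $\epsilon=\PP[X_0\ne Y_0]$. For all $m\ge1$ and $K,L\ge0$,
\[
\PP\bigl[\Delta^L_m(X)\ne\Delta^L_m(Y)\bigr]\le\PP[f(X_0)>K]+\bigl(1+2K(2L)^d\bigr)\epsilon .
\]
\end{lemma}

Together they show that the maps $G\mapsto\mu_m(G)$ on $\C$ are equicontinuous at $F$.

\begin{proposition}\label{prop:cont}
Let $F\in\C$ have a density, and let $\psi$ satisfy \textup{(E0)} and \textup{(S0)}. Then
\[
\omega(\epsilon):=\sup_{G\in\C_\epsilon}\sup_m W_2\bigl(\mu_m(F),\mu_m(G)\bigr)\to0\qquad\text{as }\epsilon\to0 .
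\]
\end{proposition}

\subsection{Smoothed Bootstrap}\label{sec:boot}

Let $\hat F_n$ be an estimate of $F$ computed from $n$ iid observations. Given the data, a bootstrap sample $\mathbf X^*_m$ consists of $m$ iid draws from $\hat F_n$. Thus $\mu_m(\hat F_n)$ is the conditional law of
\[
m^{-1/2}\bigl(\psi(m^{1/d}\mathbf X_m^*)-\E[\psi(m^{1/d}\mathbf X_m^*)\mid\text{data}]\bigr).
\]

\begin{theorem}\label{thm:main}
Let $F\in\C$ have a density, and let $\psi$ satisfy \textup{(E0)} and \textup{(S0)}. Suppose that $\dtv(\hat F_n,F)\to0$ and $\ind{\hat F_n\in\C}\to1$ in probability (resp.\ a.s.). Then
\[
\sup_m W_2\bigl(\mu_m(\hat F_n),\mu_m(F)\bigr)\to0\quad\text{in probability (resp.\ a.s.).}
\]
\end{theorem}

Weak convergence, written $\Rightarrow$, is metrized by $\dbl(\mu,\nu)=\sup_v|\int v\,d\mu-\int v\,d\nu|$, where $v$ ranges over the $1$-Lipschitz functions with $|v|\le1$ \cite[Theorem~11.3.3]{Dud}. As usual, weak convergence of random laws in probability or a.s.\ refers to this metric. Let $\C_{p,M}$ be the class of laws having a density of $L_p$ norm at most $M$. The hypotheses of \cite[Theorem~2.7]{RKP} are these.
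\begin{itemize}
\item[(H)] $F$ has a density $f$ with $\|f\|_p<M$ for some $p>2$. The estimates have densities $\hat f_n$ with $\|\hat f_n-f\|_1\to0$ and $\|\hat f_n-f\|_p\to0$ in probability (resp.\ a.s.). The statistic $\psi$ satisfies (E1) and (S1) for $\C_{p,M}$, $F$ and $b=(p-2)/(d(p-1))$.
\end{itemize}

\begin{corollary}[The Theorem of Roycraft, Krebs and Polonik]\label{cor:rkp}
Assume \textup{(H)}, or only the hypotheses of Theorem~\ref{thm:main}. For every law $\nu$ on $\R^k$ and every sequence $m_n\to\infty$, the statement
\begin{equation}\label{eq:boot}
\mu_{m_n}(\hat F_n)\Rightarrow\nu\quad\text{in probability (resp.\ a.s.)}
\end{equation}
holds if and only if $\mu_{m_n}(F)\Rightarrow\nu$. Consequently, the following are equivalent:
\begin{itemize}
\item[\textup{(i)}] $\mu_n(F)\Rightarrow\nu$;
\item[\textup{(ii)}] \eqref{eq:boot} holds for every sequence $m_n\to\infty$;
\item[\textup{(iii)}] \eqref{eq:boot} holds for $m_n=n$.
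\end{itemize}
\end{corollary}

One quantifier needs comment. The wording in \cite{RKP} can also be read as saying that \eqref{eq:boot}, for any single sequence $m_n\to\infty$, implies (i). The proof given there arrives at $\mu_{m_n}(F)\Rightarrow\nu$, as above, and the stronger reading is false in general. The next result proves it for every sequence for which it is true.

\begin{proposition}\label{prop:sparse}
Let $m_n\to\infty$, and let $s_1<s_2<\cdots$ be the distinct values of $(m_n)$.
\begin{itemize}
\item[\textup{(a)}] If $s_{j+1}/s_j\to1$, then \textup{(H)} and \eqref{eq:boot} imply $\mu_n(F)\Rightarrow\nu$.
\item[\textup{(b)}] Otherwise, there are $\psi$, $F$, $\hat F_n$ and $\nu$ satisfying \textup{(H)} and \eqref{eq:boot} for which $\mu_n(F)$ has no weak limit.
\end{itemize}
\end{proposition}

\section{Discussion}\label{sec:disc}

The exponents $p$ and $b$ have no role in Theorem~\ref{thm:main}. For example, let $\psi$ count the points with no other point within distance $r>0$. Its add-one cost is determined within distance $2r$, and is at most $3^d$ in absolute value by a packing argument. Hence (E0) and (S0) hold for the class of all laws, and the theorem applies to every density and every estimate that is consistent in total variation. For higher Betti numbers, $L_p$ bounds are still used in \cite{RKP} to verify the moment condition. The verification of (E1) and (S1) for particular statistics is a separate matter, which this note does not revisit.

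Nothing is lost quantitatively in the geometric step. If $\|f\|_p\le M$ with $2<p<\infty$, Markov's inequality gives $\PP[f(X_0)>K]\le M^pK^{1-p}$. With $K=\epsilon^{-1/p}$, the bound in Lemma~\ref{lem:local} is of order $(1+L^d)\epsilon^{(p-1)/p}$. The corresponding bound in \cite{RKP} has the smaller exponent $(p-2)/(p-1)$.

\appendix

\section{Proofs of Main Results}\label{app:proofs}

\subsection{The Efron--Stein Inequality}

Let $Z,Z_0,\dots,Z_m$ be square-integrable $\R^k$-valued functions of independent variables $\xi_0,\dots,\xi_m$, where $Z_i$ does not depend on $\xi_i$. Then
\begin{equation}\label{eq:es}
\|Z-\E Z\|^2\le\sum_{i=0}^m\|Z-Z_i\|^2 .
\end{equation}
We recall the standard proof. The operators $P_i=\E[\,\cdot\mid\xi_0,\dots,\xi_i]-\E[\,\cdot\mid\xi_0,\dots,\xi_{i-1}]$ are mutually orthogonal projections, and $P_iZ_i=0$. So the left side equals $\sum_i\|P_iZ\|^2=\sum_i\|P_i(Z-Z_i)\|^2$, which is at most the right side.

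\subsection{Proofs of Section~\ref{sec:tech}}

\begin{proof}[Proof of Lemma~\ref{lem:var}]
Replacing one point by an independent copy changes $T=\psi_m(X_{1:m})$ by a difference of two variables distributed as $\Delta_m(X)$. After $m$ replacements, $T-T'$ is square integrable for an independent copy $T'$. By Fubini's theorem, so is $T$. The same holds for $Y$.

Let $Z=\psi_m(X_{0:m})-\psi_m(Y_{0:m})$, and let $Z_i$ be the same expression with the pair $\xi_i=(X_i,Y_i)$ deleted. By symmetry, every $Z-Z_i$ has the law of $Z-Z_0=\Delta_m(X)-\Delta_m(Y)$. Calling its norm $\delta$, we obtain from \eqref{eq:es}
\[
\|Z_0-\E Z_0\|\le\|Z-\E Z\|+\delta\le(\sqrt{m+1}+1)\,\delta\le3\sqrt m\,\delta .
\]
Finally, $m^{-1/2}(Z_0-\E Z_0)$ is the difference of two vectors with laws $\mu_m(F)$ and $\mu_m(G)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
For $1\le i\le m$, let $A_i$ be the union of the closed balls of radius $Lm^{-1/d}$ around $X_i$ and $Y_i$. Its volume is at most $2(2L)^d/m$. If $X_0=Y_0$, and $X_0\notin A_i$ whenever $X_i\ne Y_i$, then the two localized costs are computed from the same points and so agree. Since $X_0$ is independent of $(X_i,Y_i)$,
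\[
\PP\bigl[X_i\ne Y_i,\ X_0\in A_i,\ f(X_0)\le K\bigr]
=\E\Bigl[\ind{X_i\ne Y_i}\int_{A_i\cap\{f\le K\}}f\Bigr]\le\frac{2K(2L)^d}{m}\,\epsilon .
\]
Sum over $i$, and add the probabilities of $\{X_0\ne Y_0\}$ and $\{f(X_0)>K\}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cont}]
Take any sequence of pairs $(G,m)$ with $G\in\C$ and $\dtv(F,G)\to0$. It suffices to show that $W_2(\mu_m(F),\mu_m(G))\to0$ along it. Draw the pairs $(X_i,Y_i)$ independently from the maximal coupling of $F$ and $G$, for which $\PP[X_i\ne Y_i]=\dtv(F,G)$.

Consider one component of $\psi$, and put $D=\Delta_m(X)-\Delta_m(Y)$. Given $\eta>0$, fix $L$ as in (S0). Far enough along the sequence, the bound in (S0) applies to both $F$ and $G$. Hence, by Lemma~\ref{lem:local}, for every $K$,
\[
\limsup\PP\bigl[|D|>2\eta\bigr]\le2\eta+\limsup\PP\bigl[\Delta^L_m(X)\ne\Delta^L_m(Y)\bigr]\le2\eta+\PP[f(X_0)>K].
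\]
Letting $K\to\infty$ and $\eta\to0$ shows that $D\to0$ in probability. By (E0) the variables $D^2$ are uniformly integrable, so $\|D\|\to0$. This holds for each component under the same coupling, and Lemma~\ref{lem:var} completes the proof.
\end{proof}

\subsection{Proofs of Section~\ref{sec:boot}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
On the event $\{\hat F_n\in\C\}$, the supremum is at most $\omega(\dtv(\hat F_n,F))$. Apply Proposition~\ref{prop:cont}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rkp}]
Under (H), Theorem~\ref{thm:main} applies with $\C=\C_{p,M}$, because $\dtv(\hat F_n,F)=\frac12\|\hat f_n-f\|_1$ and $\|\hat f_n\|_p\to\|f\|_p<M$. Since $\dbl\le W_2$,
\[
\bigl|\dbl(\mu_{m_n}(\hat F_n),\nu)-\dbl(\mu_{m_n}(F),\nu)\bigr|\le\sup_mW_2\bigl(\mu_m(\hat F_n),\mu_m(F)\bigr)\to0
\]
in probability (resp.\ a.s.). The second distance on the left is deterministic, which gives the first assertion. The implications (i)$\implies$(ii)$\implies$(iii)$\implies$(i) follow at once.
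\end{proof}

\section{Sparse Resample Sizes}\label{app:sparse}

\begin{proof}[Proof of Proposition~\ref{prop:sparse}\textup{(a)}]
For large $N$, let $m=m(N)$ be the largest $s_j\le N$. As $N\to\infty$ we have $m/N\to1$, and $\mu_m(F)\Rightarrow\nu$ by Corollary~\ref{cor:rkp}. Let $X_0,X_1,\dots$ be iid with law $F$, put $\lambda=(N/m)^{1/d}\ge1$, and let $G$ be the law of $Y_i=\lambda X_i$. Its density $\lambda^{-d}f(\cdot/\lambda)$ has $L_p$ norm at most $\|f\|_p$, and tends to $f$ in $L_1$ by continuity of dilations. Proposition~\ref{prop:cont} therefore gives $\mu_m(G)\Rightarrow\nu$.

Since $m^{1/d}Y_i=N^{1/d}X_i$, the costs $\Delta_N^L(X)$ and $\Delta^L_m(Y)$ agree unless $X_0$ lies within distance $LN^{-1/d}$ of one of $X_{m+1},\dots,X_N$. As in Lemma~\ref{lem:local}, this has probability at most
\[
\PP[f(X_0)>K]+K(2L)^d(N-m)/N .
\]
With this bound in place of Lemma~\ref{lem:local}, the second paragraph of the proof of Proposition~\ref{prop:cont} shows that $\delta:=\|\Delta_N(X)-\Delta_m(Y)\|\to0$.

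Let $Z=\psi_N(X_{0:N})-\psi_N(X_{0:m})$, and for $0\le i\le N$ obtain $Z_i$ by deleting $X_i$ wherever it occurs. Then $\|Z-Z_i\|=\delta$ for $i\le m$, while $\|Z-Z_i\|=\|\Delta_N(X)\|=O(1)$ for $i>m$. By \eqref{eq:es},
\[
\|Z_0-\E Z_0\|\le\bigl((m+1)\delta^2+O(N-m)\bigr)^{1/2}+\delta=o(\sqrt N).
\]
Now $Z_0-\E Z_0=\sqrt N\,U-\sqrt m\,V$ with $U\sim\mu_N(F)$ and $V\sim\mu_m(G)$. Slutsky's lemma yields $\mu_N(F)\Rightarrow\nu$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sparse}\textup{(b)}]
Choose $c>1$ such that $J=\{j:s_{j+1}\ge c^4s_j\}$ is infinite. Let $F$ be uniform on $\{x:1\le|x|^d\le c^2\}$, take $\hat F_n=F$, and set
\[
A=\bigcup_{j\in J}(c^2s_j,\,c^4s_j),\qquad\psi(S)=\#\{x\in S:|x|^d\in A\}.
\]
The add-one cost is $0$ or $1$ and depends only on the inserted point, so (H) holds with $l_\epsilon=1$.

As $|X_1|^d$ is uniform on $[1,c^2]$, the count $\psi_m(X_{1:m})$ is binomial with parameters $m$ and $\theta_m$, where $\theta_m$ is the proportion of $[m,c^2m]$ covered by $A$. No interval $[s_i,c^2s_i]$ meets $A$. Thus $\mu_{s_i}(F)=\delta_0$ for all $i$, and \eqref{eq:boot} holds with $\nu=\delta_0$. On the other hand, for $N_j=\lceil cs_j\rceil$ and large $j\in J$,
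\[
\theta_{N_j}=\frac{c^2N_j-c^2s_j}{(c^2-1)N_j}\to\frac{c}{c+1}.
\]
Along $J$, the laws $\mu_{N_j}(F)$ therefore converge to the centered normal law with variance $c/(c+1)^2>0$. Hence $\mu_n(F)$ has two distinct limit points.
\end{proof}

This statistic is not translation invariant, and the example does not contradict the applications in \cite[Section~4]{RKP}.

\end{document}
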